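# Dimension-free, structure preserving approximations for nonlinear port Hamiltonian systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many states a reduced order model of a monotone, nonlinear port Hamiltonian system needs. Given a strongly monotone Lipschitz system with $m$ ports, of any dimension, we construct a model of the same type and of order $O(m\varepsilon^{-2/3})$ whose output error is at most $\varepsilon$ for all inputs of unit amplitude and all times. This order is optimal, even among models with no structure, whereas a linear subspace that approximates the state may need an exponentially larger dimension. For smooth systems the model can also match exactly the nonlinear moment at a prescribed signal generator. We prove further polynomial, dimension-free bounds for maximal monotone systems with Lipschitz inputs and, on finite horizons, for systems with a non-quadratic Hamiltonian.

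**Keywords:** Model reduction, Nonlinear systems, Port Hamiltonian systems, Moment matching, Incremental passivity, Metric entropy.

## 1 Introduction

Port Hamiltonian models describe circuits and mechanical structures in terms of stored and dissipated energy. A reduced order model of the same form is passive, so it can replace the original inside a passive network. Ionescu and Astolfi [1] characterized linear port Hamiltonian models that match prescribed moments. They noted that moment matching comes with no a priori error bound and no rule for choosing the order. They left the nonlinear case, and the number of variables to be retained, for future work.

For nonlinear systems, moments are steady-state responses [2, 3]. Port Hamiltonian moment matching is studied in [4], and global stability is preserved for Lur'e systems in [5]. Error bounds under incremental stability assumptions appear in [6, 7]. The structure preserving projections of [8] have error bounds in terms of the distance of the trajectories from the chosen subspaces, and nonlinear trial manifolds are used in [9, 10]. Kolmogorov widths of reachable sets are estimated in [11]. These bounds involve quantities computed from the given system or subspace, and they do not guarantee that a small accurate model exists. Fading memory theory [12] does give finite-dimensional approximants, but these need not be passive. We therefore consider the following problem.

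**Problem 1 (Nonlinear Approximation Problem).** Given a nonlinear port Hamiltonian system and a tolerance $\varepsilon$,

1. find a port Hamiltonian model that reproduces the output within $\varepsilon$, for all inputs of a given amplitude and all times, and matches the moment at a given signal generator;
2. determine in advance the order needed for this accuracy. □

We solve this problem for monotone port Hamiltonian systems [13, 14] with strict dissipation and a Lipschitz vector field. This class contains the RLC networks with linear storage elements and strictly increasing nonlinear losses.

- Order $O(m\varepsilon^{-2/3})$ suffices, whatever the dimension of the given system (Theorem 1).
- For smooth systems, exact matching at a generator of dimension $\nu$ costs $O(\nu)$ further states, up to a logarithmic factor (Theorem 2).
- Order $m\varepsilon^{-2/3}$ is necessary in the worst case, and approximating the state in a linear subspace can require a dimension exponential in $m\varepsilon^{-2/3}$ (Theorem 3).

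Theorems 4 and 5 give polynomial bounds for nonsmooth infinite-dimensional systems and for the class of [8] with convex Hamiltonian and strict dissipation. To our knowledge, these are the first bounds on the order of a structure preserving nonlinear model that depend neither on the original dimension nor on the particular nonlinearity. They concern the number of states, not the cost of evaluating the reduced vector field.

The construction projects the graph of the vector field at random and extends the result to a monotone map. Random projections were combined with Kirszbraun's theorem in [15], for the static approximation of compact sets. They were applied to discrete-time contracting systems in [16], without passivity. The exponent was suggested by the order $3/2$ of randomized Euler schemes [17]. The use of the Borsuk–Ulam theorem for lower bounds follows [18].

Section 2 introduces the systems and the tools, and Section 3 bounds the entropy of the reachable set. Section 4 constructs the models, and Section 5 proves that their order is optimal. Section 6 treats the two further classes. Examples and conclusions follow in Sections 7 and 8.

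**Notation.** $|\cdot|$ is the Euclidean or Hilbert norm and $A^*$ is the adjoint of $A$. A map is nonexpansive if it is 1-Lipschitz. $\mathcal N(K,s)$ is the least number of balls of radius $s$ that cover $K$. $\mathcal U$ is the set of measurable $u:\mathbb R\to\mathbb R^m$ with $|u(t)|\le1$. The symbol $\Delta$ denotes the difference of the values at two points. Unless stated otherwise, $C$ and $c_0,c_1,\dots$ are positive absolute constants, and $C$ may change from line to line.

## 2 Preliminaries

### 2.1 Monotone port Hamiltonian systems

**Definition 1.** For $0<a<b$, $\mathcal M(a,b)$ is the class of maps $M$ of a Euclidean space into itself such that $M(0)=0$ and
$$\Big|\Delta M-\tfrac{a+b}2\Delta x\Big|\le\tfrac{b-a}2|\Delta x|\tag{1}$$
for all pairs of points. □

Such maps are $b$-Lipschitz and satisfy $\langle\Delta M,\Delta x\rangle\ge a|\Delta x|^2$. Conversely, squaring (1) shows that an $\ell$-Lipschitz map with $M(0)=0$ and $\langle\Delta M,\Delta x\rangle\ge\mu|\Delta x|^2$ belongs to $\mathcal M(\mu/2,2\ell^2/\mu)$.

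We consider systems
$$\dot x=-M(x)+Bu,\qquad y=B^*x,\qquad x(t)\in\mathbb R^n,\tag{2}$$
with $M\in\mathcal M(a,b)$ and $B^*B=I_m$, and models of the same form,
$$\dot\xi=-\widehat M(\xi)+\widehat Bu,\qquad\psi=\widehat B^*\xi,\qquad\xi(t)\in\mathbb R^r,\quad\widehat B^*\widehat B=I_m.\tag{3}$$
System (2) is port Hamiltonian with Hamiltonian $\frac12|x|^2$. Indeed, for $x\ne0$ we have $-M(x)=(J(x)-R(x))x$ with
$$J(x)=\frac{xM(x)^*-M(x)x^*}{|x|^2},\qquad R(x)=\frac{\langle M(x),x\rangle}{|x|^2}I.$$
It is also strictly incrementally passive:
$$\tfrac{d}{dt}\tfrac12|\Delta x|^2\le-a|\Delta x|^2+\langle\Delta y,\Delta u\rangle.$$
A Hamiltonian $\frac12x^*Qx$ with $Q>0$, and any $B$ of full column rank, are brought to this form by changes of state and port coordinates.

If $M\in\mathcal M(a,a\kappa)$, then $\tilde x(t)=ax(t/a)$ solves a system (2) with the map $M(\cdot/a)\in\mathcal M(1,\kappa)$ and the input $u(t/a)$. We may therefore normalize as follows.

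**Assumption 1.** $M\in\mathcal M(1,\kappa)$, with $\kappa\ge2$. Equivalently, $M=cI-dN$, where $c=\frac{\kappa+1}2$, $d=\frac{\kappa-1}2$, $N$ is nonexpansive and $N(0)=0$.

### 2.2 Time-domain moment matching

For each $u\in\mathcal U$, system (2) has a unique solution $x_u$ that is bounded on $\mathbb R$. This follows from the contraction principle applied to the variation of constants formula, since $d<c$. If $u$ vanishes for $t<0$, then $x_u$ is the response from rest. Any two solutions satisfy
$$|\Delta x(t)|\le e^{-a(t-t_0)}|\Delta x(t_0)|+\int_{t_0}^te^{-a(t-\tau)}|\Delta u(\tau)|\,d\tau.\tag{4}$$
We write $y_u$, $\xi_u$ and $\psi_u$ for the corresponding signals in (2) and (3). Under Assumption 1, the reachable set $K=\{x_u(0):u\in\mathcal U\}$ lies in the unit ball. It contains $x_u(t)$ for every $t$.

Consider the signal generator $\dot\omega=S\omega$, $u=L\omega$, where $S=-S^*\in\mathbb R^{\nu\times\nu}$, $\|L\|\le1$ and $(L,S)$ is observable. For $|\omega|\le1$ put $\pi(\omega)=x_u(0)$, with $u(t)=Le^{St}\omega$. Then $x_u(t)=\pi(e^{St}\omega)$.

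**Definition 2** (cf. [2]). The moment of (2) at $(L,S)$ is the map $\omega\mapsto B^*\pi(\omega)$ on the unit ball. Model (3) achieves moment matching if it has the same moment. □

For linear $M=R-J$, one has $\pi(\omega)=\Pi\omega$, where $(J-R)\Pi+BL=\Pi S$, as in [1].

### 2.3 Random projections

We use two standard facts [19, Chapter 7] about finite centred Gaussian families.

- *Sudakov–Fernique inequality.* If $\mathbb E(X_i-X_j)^2\le\mathbb E(Y_i-Y_j)^2$ for all $i,j$, then $\mathbb E\max X_i\le\mathbb E\max Y_i$.
- *Sudakov's inequality.* If the family has $k$ members and $\mathbb E(X_i-X_j)^2\ge\eta^2$ for $i\neq j$, then $\eta\sqrt{\log k}\le C\,\mathbb E\max X_i$.

For a nonempty subset $\Theta$ of the unit ball, define
$$\mathcal D(\Theta)=\int_0^2\sqrt{\log\big(2\mathcal N(\Theta,s)\big)}\,ds.$$
This quantity is subadditive under unions and does not increase under linear contractions. Let $G$ have $k$ rows and independent centred Gaussian entries of variance $1/k$. The matrix deviation inequality [20] and Dudley's inequality [19, Chapters 8–9] give
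$$\mathbb E\sup_{\theta\in\Theta}\big||G\theta|-|\theta|\big|\le C\,\mathcal D(\Theta)/\sqrt k.\tag{5}$$
The set $\Theta^\pm=\frac12(\Theta+\Theta)\cup\frac12(\Theta-\Theta)$ contains $\Theta$ and satisfies $\mathcal D(\Theta^\pm)\le3\mathcal D(\Theta)$. If a linear map $\Phi$ changes norms on $\Theta^\pm$ by at most $\delta\le1$, then polarization gives
$$|\langle\Phi\theta,\Phi\theta'\rangle-\langle\theta,\theta'\rangle|\le6\delta,\qquad\theta,\theta'\in\Theta.\tag{6}$$

**Lemma 1.** Let $\delta\in(0,1)$. There is a linear map $\Phi:\mathbb R^n\to\mathbb R^r$, with $r\le m+C\mathcal D(\Theta)^2/\delta^2$, such that $\big||\Phi\theta|-|\theta|\big|\le\delta$ on $\Theta$. Moreover, $\widehat B=\Phi B$ satisfies $\widehat B^*\widehat B=I$ and $\widehat B^*\Phi=B^*$.

*Proof.* Put $P=I-BB^*$ and $\Phi x=(B^*x,GPx)$. Apply (5) to $P\Theta$. ∎

The next lemma extends data that are nonexpansive only up to an additive defect.

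**Lemma 2.** Let $z_i,w_i\in\mathbb R^r$ and $\rho_i\ge0$ be indexed by any set $\mathcal I$, and let $\lambda>0$. Suppose that
$$|w_i-w_j|^2\le\lambda^2|z_i-z_j|^2+\rho_i^2+\rho_j^2\qquad(i\ne j).$$
Then there is a $\lambda$-Lipschitz map $\widehat N:\mathbb R^r\to\mathbb R^r$ such that, for all $z$ and $i$,
$$|\widehat N(z)-w_i|^2\le\lambda^2|z-z_i|^2+\rho_i^2.$$

*Proof.* The map $(\lambda z_i,\rho_ie_i)\mapsto w_i$ is nonexpansive on a subset of the Hilbert space $\mathbb R^r\oplus\ell^2(\mathcal I)$. By Kirszbraun's theorem it has a nonexpansive extension $F$ to the whole space. Take $\widehat N(z)=F(\lambda z,0)$. ∎

## 3 The metric entropy of the reachable set

The state is a Lipschitz function of a filtered input, and filtered inputs have entropy of order $1/s$ at scale $s$. We show that the reachable set is smaller than this. Time dependence is allowed because it is needed in Section 6.2.

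**Proposition 1.** Let $\kappa,c,d$ be as in Assumption 1. Let $N(t,x)$ be measurable in $t$ and nonexpansive in $x$, with $N(t,0)=0$. Let $x_u$ be the bounded solution of $\dot x=-cx+dN(t,x)+Bu$. Then $K=\{x_u(0):u\in\mathcal U\}$ lies in the unit ball and
$$\log\mathcal N(K,s)\le C\kappa^3m\,s^{-2/3},\qquad s>0.$$

*Proof.* Since $c-d=1$, we have $|x_u|\le1$. We may therefore assume $s<1$.

*Step 1: a fixed point equation.* For a bounded function $f$ on $(-\infty,0]$, put
$$(\mathcal Tf)(t)=\int_{-\infty}^te^{-c(t-\tau)}f(\tau)\,d\tau.$$
Let $v_u=\mathcal Tu$, $p_u=x_u-Bv_u$ and $\mathcal V=\{v_u:u\in\mathcal U\}$. The functions in $\mathcal V$ are 2-Lipschitz and bounded by 1. Moreover,
$$p_u=\Gamma(p_u,v_u),\qquad\text{where}\quad\Gamma(p,v)=d\,\mathcal T\big[N(\cdot,p+Bv)\big].$$

Let $\mathcal H=L^2((-\infty,0],e^tdt;\mathbb R^n)\times\mathbb R^n$. We identify a bounded continuous function $p$ with $(p,p(0))\in\mathcal H$ and use the Hilbert norm
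$$\|p\|^2=\int_{-\infty}^0e^t|p(t)|^2dt+\frac2\kappa|p(0)|^2.$$
If $p=\mathcal Tf$, then
$$\frac d{dt}\big(e^t|p|^2\big)=e^t\big(-\kappa|p|^2+2\langle p,f\rangle\big)\le e^t\Big(-\frac\kappa2|p|^2+\frac2\kappa|f|^2\Big).$$
Integration gives $\|\mathcal Tf\|^2\le4\kappa^{-2}\int e^t|f|^2dt$. Hence $\mathcal T$ extends to $L^2(e^tdt)$, the map $\Gamma(\cdot,v)$ is defined on all of $\mathcal H$, and
$$\|\Gamma(p,v)-\Gamma(p',v)\|\le(1-1/\kappa)\|p-p'\|.\tag{7}$$

*Step 2: dependence on the input.* We claim that, for each fixed $p\in\mathcal H$ and $\eta>0$,
$$\log\mathcal N\big(\Gamma(p,\mathcal V),\eta\big)\le Cm\kappa^{1/3}\eta^{-2/3}.\tag{8}$$
Fix $h>0$. By Lemma A.1, $\mathcal V$ splits into at most $\exp(Cm/h)$ classes, within each of which $|\Delta v(\tau)|\le he^{|\tau|/4}$. Take $v_1,\dots,v_k$ in one class. Then
$$\Gamma(p,v_i)-\Gamma(p,v_1)=d\int_{-\infty}^0\phi_\tau f_i(\tau)\,d\tau,$$
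where $\phi_\tau(t)=e^{-c(t-\tau)}1_{t\ge\tau}$ and
$$f_i(\tau)=N(\tau,p(\tau)+Bv_i(\tau))-N(\tau,p(\tau)+Bv_1(\tau)).$$
Direct integration gives $\|\phi_\tau z\|\le\sqrt{3/\kappa}\,e^{\tau/2}|z|$ for $z\in\mathbb R^n$.

Let $g$ be a standard Gaussian vector in the span of the vectors $\Gamma(p,v_i)-\Gamma(p,v_1)$, and let $g'$ be one in $\mathbb R^m$. Since $|f_i-f_j|\le|v_i-v_j|$, the Sudakov–Fernique inequality gives, for each $\tau$,
$$\mathbb E\max_i\langle g,\phi_\tau f_i(\tau)\rangle\le\sqrt{3/\kappa}\,e^{\tau/2}\,\mathbb E\max_i\langle g',v_i(\tau)-v_1(\tau)\rangle\le\sqrt{3m/\kappa}\;he^{\tau/4}.$$
The maximum of integrals is at most the integral of the maximum. Therefore
$$\mathbb E\max_i\langle g,\Gamma(p,v_i)-\Gamma(p,v_1)\rangle\le4h\sqrt{\kappa m}.$$
If the points $\Gamma(p,v_i)$ are $\eta$-separated, Sudakov's inequality yields $\log k\le C\kappa mh^2/\eta^2$. Counting the classes, we obtain
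$$\log\mathcal N\big(\Gamma(p,\mathcal V),\eta\big)\le Cm\big(1/h+\kappa h^2/\eta^2\big).$$
The choice $h=(\eta^2/\kappa)^{1/3}$ proves (8).

*Step 3: iteration.* Let $\mathcal P=\{p_u:u\in\mathcal U\}$ and $s_j=2(1-\frac1{2\kappa})^j$. Since $|p_u|\le1$, one ball of radius $s_0$ covers $\mathcal P$.

Suppose that $p_u$ is within $s_j$ of a centre $p$. By (7), it is then within $(1-1/\kappa)s_j$ of $\Gamma(p,\mathcal V)$. Applying (8) to each centre, with $\eta=s_j/(2\kappa)$, gives
$$\log\mathcal N(\mathcal P,s_{j+1})\le\log\mathcal N(\mathcal P,s_j)+Cm\kappa s_j^{-2/3}.$$
Summing the geometric series, we get $\log\mathcal N(\mathcal P,s_j)\le Cm\kappa^2s_j^{-2/3}$.

Take the first $j$ with $s_j\le s/\sqrt{2\kappa}$. The values $p_u(0)$ are then covered by $\exp(Cm\kappa^{7/3}s^{-2/3})$ balls of radius $s/2$. The values $Bv_u(0)$ are covered by $(6/s)^m$ such balls. Since $x_u(0)=p_u(0)+Bv_u(0)$, the claim follows. ∎

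## 4 Matching with preservation of the port Hamiltonian structure

### 4.1 Approximation for all bounded inputs

**Theorem 1.** Let system (2) satisfy Assumption 1 and let $\varepsilon\in(0,1)$. There is a port Hamiltonian model (3), with $\widehat M\in\mathcal M(\frac12,\kappa+\frac12)$ and order
$$r\le C\kappa^5m\,\varepsilon^{-2/3},$$
such that $|y_u(t)-\psi_u(t)|\le\varepsilon$ for all $u\in\mathcal U$ and $t\in\mathbb R$.

This is the case $K_0=\{0\}$ of the following result, in which the dynamics on a set $K_0$ are reproduced exactly.

**Proposition 2.** Let Assumption 1 hold, let $\varepsilon\in(0,1)$ and let $0\in K_0\subset K$. Let $\Theta_0$ consist of $0$ and the vectors $\Delta x/|\Delta x|$ and $\Delta N/|\Delta x|$ formed from distinct points of $K_0$. There are a linear map $\Phi$ and a model (3), with $\widehat M\in\mathcal M(\frac12,\kappa+\frac12)$, $\widehat B=\Phi B$ and $\widehat B^*\Phi=B^*$, such that the following statements hold.

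1. $r\le C\big(\kappa^5m\varepsilon^{-2/3}+\kappa^2\mathcal D(\Theta_0)^2\big)$.
2. $|y_u(t)-\psi_u(t)|\le|\Phi x_u(t)-\xi_u(t)|\le\varepsilon$ for all $u\in\mathcal U$ and all $t$.
3. $\widehat M(\Phi x)=\Phi M(x)$ for $x\in K_0$.

*Proof.* Let $\Theta_1$ consist of the vectors
$$\frac{\Delta x}{\max\{|\Delta x|,\varepsilon\}},\qquad\frac{\Delta N}{\max\{|\Delta x|,\varepsilon\}},$$
formed from points of $K$. Proposition 1 and Lemma A.2 give $\mathcal D(\Theta_1)^2\le C\kappa^3m\varepsilon^{-2/3}$. Apply Lemma 1 to $\Theta_0\cup\Theta_1$, with $\delta=1/(4\kappa)$. This gives $\Phi$ and Statement 1.

Put $\lambda=1+1/\kappa$ and $\rho^2=\varepsilon^2/(2\kappa)$, and consider two points of $K$. If both lie in $K_0$, or if $|\Delta x|\ge\varepsilon$, then
$$|\Phi\Delta N|\le(1+\delta)|\Delta x|\le\frac{1+\delta}{1-\delta}|\Phi\Delta x|\le\lambda|\Phi\Delta x|.$$
Otherwise $|\Phi\Delta N|\le|\Delta x|+\delta\varepsilon\le|\Phi\Delta x|+2\delta\varepsilon$. In this case
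$$|\Phi\Delta N|^2\le(1+1/\kappa)|\Phi\Delta x|^2+4(1+\kappa)\delta^2\varepsilon^2\le\lambda^2|\Phi\Delta x|^2+\rho^2.$$

Thus Lemma 2 applies to the pairs $(\Phi x,\Phi N(x))$, $x\in K$, with $\rho_x=0$ on $K_0$ and $\rho_x=\rho$ elsewhere. Define $\widehat M=cI-d\widehat N$. Statement 3 follows, and in particular $\widehat M(0)=0$. Since $d\lambda\le\kappa/2$, we have $\widehat M\in\mathcal M(\frac12,\kappa+\frac12)$.

Finally, the error $e=\xi_u-\Phi x_u$ is bounded on $\mathbb R$ and satisfies
$$\dot e=-ce+f,\qquad f=d\big(\widehat N(\xi_u)-\Phi N(x_u)\big).$$
By Lemma 2, $|f|^2\le\frac{\kappa^2}4(|e|^2+\rho^2)$. Hence
$$c\frac d{dt}|e|^2\le-c^2|e|^2+|f|^2\le-\frac\kappa2|e|^2+\frac{\kappa\varepsilon^2}8.$$
It follows that $|e|\le\varepsilon/2$. Since $\psi_u-y_u=\widehat B^*e$, Statement 2 holds. ∎

**Remark 1.** Theorem 1 needs (1) only on the unit ball. Indeed, composing $N$ with the projection onto that ball does not change the responses from rest. Strongly monotone nonlinearities of polynomial or exponential growth are therefore covered. □

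**Algorithm 1.** (Construction of the model in Theorem 1.)

1. Draw a Gaussian matrix $G$ with $\lceil C\kappa^5m\varepsilon^{-2/3}\rceil$ rows, as in (5).
2. Set $\Phi x=(B^*x,G(I-BB^*)x)$ and $\widehat B=\Phi B$.
3. Extend the pairs $(\Phi x,\Phi N(x))$, $x\in K$, to a map $\widehat N$ by Lemma 2.
4. Set $\widehat M=cI-d\widehat N$. □

For $C$ large enough, Markov's inequality shows that the draw succeeds with probability at least $1/2$. The first $m$ states of the model are its port variables. The other states track fixed linear combinations of the original variables.

### 4.2 Matching at a signal generator

Let $(L,S)$ be as in Section 2.2. Increasing $\kappa$ if necessary, we assume $\|S\|\le\kappa$. By observability, the matrix
$$W=\int_0^\infty e^{-t}e^{St}L^*Le^{-St}dt$$
is positive definite. Let $\sigma\in(0,1]$ be its least eigenvalue. In this subsection $C_\kappa$ denotes constants that depend only on $\kappa$.

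**Theorem 2.** Let Assumption 1 hold, and let $M$ have a $\Lambda$-Lipschitz derivative. For each $\varepsilon\in(0,1)$ there is a port Hamiltonian model (3), with $\widehat M\in\mathcal M(\frac18,12\kappa^2)$ and order
$$r\le C_\kappa\Big(m\varepsilon^{-2/3}+\nu\log\frac{2+\Lambda}\sigma\Big),$$
which achieves moment matching at $(L,S)$ and satisfies $|y_u(t)-\psi_u(t)|\le\varepsilon$ for all $u\in\mathcal U$ and all $t$.

*Proof.* The map $\pi$ need not be injective, so we first enlarge the system. Put $\eta=1/(6\kappa)$ and append the equation
$$\dot\zeta=(S-I)\zeta+\eta\big[(S-I)L^*B^*x+L^*B^*M(x)\big].\tag{9}$$
This gives a system (2) with state $X=(x,\zeta)$, port matrix $(B^*,0)^*$, the same output, and a map which we denote by $M_e$.

The term in brackets in (9) is $3\kappa$-Lipschitz. Hence $M_e$ is $2\kappa$-Lipschitz and $\langle\Delta M_e,\Delta X\rangle\ge\frac34|\Delta X|^2$. In particular, $M_e\in\mathcal M(\frac14,11\kappa^2)$.

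The variable $\varphi=\zeta/\eta+L^*B^*x$ satisfies $\dot\varphi=(S-I)\varphi+L^*u$. In steady state it therefore equals $W\omega$. The steady-state map of the enlarged system is thus
$$\pi_e(\omega)=\big(\pi(\omega),\ \eta W\omega-\eta L^*B^*\pi(\omega)\big),$$
and it satisfies
$$|\Delta\pi_e|\ge\tfrac12\eta\sigma|\Delta\omega|.\tag{10}$$
Let $K_0$ be the image of the unit ball under $\pi_e$. We estimate $\mathcal D(\Theta_0)$ for this set.

For $\omega,\omega',\theta$ in the unit ball of $\mathbb R^\nu$, define
$$A(t)=\int_0^1DM\big(s\pi(e^{St}\omega)+(1-s)\pi(e^{St}\omega')\big)ds.$$
Let $z$ be the bounded solution of $\dot z=-A(t)z+BLe^{St}\theta$. Since $A+A^*\ge2I$, we have $|z|\le1$.

By (4), $\pi$ is nonexpansive. So $A(t)$ is a $\Lambda$-Lipschitz function of $(\omega,\omega')$, uniformly in $t$. Comparing two such linear equations gives
$$|\Delta z|\le\sup_t\|\Delta A(t)\|+|\Delta\theta|.$$
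Consequently $z(0)$ and $A(0)z(0)$ are $C_\kappa(1+\Lambda)$-Lipschitz functions of $(\omega,\omega',\theta)$.

Now take $\theta=(\omega-\omega')/|\omega-\omega'|$. Uniqueness of bounded solutions gives
$$\pi(\omega)-\pi(\omega')=|\omega-\omega'|\,z(0),\qquad M(\pi(\omega))-M(\pi(\omega'))=|\omega-\omega'|\,A(0)z(0).$$
Thus, for two points of $K_0$, both $\Delta X/|\Delta\omega|$ and $\Delta M_e/|\Delta\omega|$ are fixed linear functions of $(\theta,z(0),A(0)z(0))$, of norm at most $C_\kappa$.

Normalize the enlarged system as in Section 2.1, with $a=1/4$. By (10), the nonzero vectors in $\Theta_0$ are values of two $C_\kappa(1+\Lambda)/\sigma$-Lipschitz functions on a bounded subset of $\mathbb R^{3\nu}$. Hence
$$\log\mathcal N(\Theta_0,s)\le C\nu\log\frac{C_\kappa(2+\Lambda)}{\sigma s}\quad(s\le2),\qquad\mathcal D(\Theta_0)^2\le C_\kappa\nu\log\frac{2+\Lambda}\sigma.$$

Apply Proposition 2 with tolerance $\varepsilon/4$ and undo the normalization. This gives the order, the class of $\widehat M$ and the error bound. The trajectory $\pi_e(e^{St}\omega)$ stays in $K_0$. By Statement 3 of Proposition 2, its image under $\Phi$ is a bounded solution of (3), with the same input and output. The two moments therefore coincide. ∎

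## 5 Optimality of the order

In this section a *model of order* $r$ is any system $\dot\xi=f(t,\xi,u)$, $\psi=h(t,\xi,u)$ with a fixed initial state in $\mathbb R^r$. We require only that its solutions exist, are unique, and depend continuously on the input in the supremum norm.

**Theorem 3.** There is $c_0>0$ such that, for all $m\ge1$ and $\varepsilon\in(0,c_0)$, some system (2) with $M\in\mathcal M(1,3)$ has the following properties.

1. Every model that reproduces its output from rest within $\varepsilon$ on $[0,3]$, for all $u\in\mathcal U$, has order at least $c_0m\varepsilon^{-2/3}$.
2. Every subspace $V$ with $\sup_{x\in K}\operatorname{dist}(x,V)\le\varepsilon$ has dimension at least $c_0\exp(c_0m\varepsilon^{-2/3})$.

*Proof.* Fix an integer $\ell\ge1$ and put $k=m\ell$ and $\alpha=1/(4\sqrt m)$. For $1\le j\le\ell$, define the tent functions
$$g_j(s)=\operatorname{dist}\Big(s,\mathbb R\setminus\big[\tfrac{\alpha(j-1)}\ell,\tfrac{\alpha j}\ell\big]\Big),\qquad\chi_j(t)=\operatorname{dist}\Big(t,\mathbb R\setminus\big[\tfrac{j-1}\ell,\tfrac{j-1/2}\ell\big]\Big).$$
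With $p\in\mathbb R^m$ and $q\in\mathbb R^{m\times\ell}\cong\mathbb R^k$, consider the system
$$\begin{aligned}\dot p&=-2p+\tfrac12\min\{|q|,\max(-p_1,0)\}\,e_1+u,\\ \dot q_{ij}&=-2q_{ij}+\tfrac12g_j(p_i),\qquad y=p.\end{aligned}\tag{11}$$
The interiors of the supports of the $g_j$ are disjoint, so $s\mapsto(g_j(s))_j$ is nonexpansive. Hence $M=2I-F$, with $F(0)=0$ and $|\Delta F|^2\le\frac12|\Delta x|^2$.

*Proof of Statement (1).* The input writes two vectors into $q$ and then reads $|q|$. For $a\in[-1,1]^{m\times\ell}$, define the path
$$P^a_i(t)=\alpha\Big(t+\sum_ja_{ij}\chi_j(t)\Big),\qquad0\le t\le1.$$
Given $a$ and $b$, steer $p$ along $P^a(t)$ on $[0,1]$ and along $P^b(2-t)$ on $[1,2]$. Since $p_1\ge0$, the required input is $u=\dot p+2p$. It satisfies $|u_i|\le4\alpha$, so $|u|\le1$. On $[0,1]$ it is an affine function of $a$ alone, and on $(1,2]$ it depends on $b$ alone.

While $t$ is in the support of $\chi_j$, the point $P_i^a(t)$ stays in the interval on which $g_j$ has slope one. Therefore
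$$q_{ij}(2)=\gamma_j+\alpha_ja_{ij}+\beta_jb_{ij},\qquad\alpha_j,\beta_j\ge c_1\alpha\ell^{-2}.\tag{12}$$
Here $\alpha_j,\beta_j,\gamma_j$ do not depend on $a$ and $b$, and we may take $c_1=e^{-4}/32$ because $\int\chi_j=1/(16\ell^2)$. Also, $0\le q_{ij}\le\alpha/(2\ell^2)$ throughout. Hence $Q(a,b):=|q(2)|\le\ell^{-3/2}/8$.

On $(2,3]$ take $u=-e_1$. Then $p_1\le0$, the other $p_i$ vanish, and $q$ decays freely. The function $\varphi(s)=-p_1(2+s)$ satisfies
$$\dot\varphi=1-2\varphi-\tfrac12\min\{Qe^{-2s},\varphi\},\qquad\varphi(0)=0.$$
By comparison, $\varphi(s)$ is nonincreasing in $Q$. Moreover, $\dot\varphi\ge1-\frac52\varphi$, so $\varphi>1/8\ge Q$ for $s\ge1/2$. The minimum therefore equals $Qe^{-2s}$ on $[1/2,1]$. Integrating over this interval gives
$$|\Delta y(3)|\ge\tfrac14e^{-2}|\Delta Q|.\tag{13}$$

Consider a model of order $r<k/2$. Choose a subspace $E\subset\mathbb R^k$ of dimension $r+1$ whose nonzero vectors have at most $r$ zero entries. For instance, take the values at $k$ distinct points of the polynomials of degree at most $r$.

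By compactness, there is $\eta>0$ such that each unit vector $\theta\in E$ has at least $k-r$ entries of modulus at least $\eta$. Let $a(\theta)$ be obtained by clipping the entries of $\theta/\eta$ to $[-1,1]$. This map is continuous and odd, and $|a(\theta)|^2\ge k/2$.

The model state $\xi(1)\in\mathbb R^r$ depends continuously on $\theta$. By the Borsuk–Ulam theorem, there is $a$ with $|a|^2\ge k/2$ such that $a$ and $-a$ give the same $\xi(1)$. For every $b$, the inputs $(a,b)$ and $(-a,b)$ then give the same $\psi(3)$.

On the other hand, (12) gives
$$Q(a,b)^2-Q(-a,b)^2=4\sum_{i,j}\alpha_ja_{ij}(\gamma_j+\beta_jb_{ij}).$$
For at least one of the choices $b=a$ and $b=-a$, the modulus of this quantity is at least
$$4\sum_{i,j}\alpha_j\beta_ja_{ij}^2\ge c_1^2\ell^{-3}/8.$$
Since $Q\le\ell^{-3/2}/8$, it follows that $|\Delta Q|\ge c_1^2\ell^{-3/2}/2$. By (13), the model has an error of at least $c_2\ell^{-3/2}$ for one of the two inputs.

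*Proof of Statement (2).* A greedy choice and Hoeffding's inequality give a set $\mathcal A\subset\{\pm1\}^k$ of at least $e^{k/8}$ points, any two of which differ in at least $k/4$ entries. Let $q^a$ be the value of $q(1)$ along $P^a$, and put $\rho=c_1\ell^{-3/2}/8$.

As in (12), the coefficient of $a_{ij}$ in $q^a_{ij}$ is at least $c_1\alpha\ell^{-2}$. The descending half of $g_j$ alone contributes at least $c_1\alpha\ell^{-2}$ to $q_{ij}^a$. So the points $q^a$, $a\in\mathcal A$, are at distance at least $2\rho$ from one another and from $0$. Append to (11) the states
$$\dot w_a=-2w_a+\tfrac12\max\{\rho-|q-q^a|,0\},\qquad a\in\mathcal A.$$
At most one of the forcing terms is nonzero at any $q$, and together they form a $\frac12$-Lipschitz map. Hence $|w|\le\rho/4$ and $|\Delta F|^2\le\frac34|\Delta x|^2$. Thus $M\in\mathcal M(1,3)$, and the output is unchanged.

Follow $P^a$ and then hold $p$ fixed, so that $q(t)=e^{-2(t-1)}q^a$. Then $|q(t)-q^a|\le\rho/2$ for $1\le t\le1+c_1/4$. This gives a reachable state with $w_a\ge c_3\rho$.

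Let $\Pi$ be the orthogonal projector onto the image of $V$ in the $w$ coordinates. Since $\sum_a|\Pi e_a|^2\le\dim V$, some $a$ satisfies $|\Pi e_a|^2\le\dim V/|\mathcal A|$. For the corresponding state,
$$\operatorname{dist}(x,V)\ge\langle w-\Pi w,e_a\rangle\ge c_3\rho-\frac\rho4\sqrt{\frac{\dim V}{|\mathcal A|}}.$$
This is at least $c_3\rho/2$ whenever $\dim V\le c_3^2e^{k/8}$.

Both statements follow by taking $\ell=\lfloor c_4\varepsilon^{-2/3}\rfloor$, with $c_4$ small enough. ∎

**Remark 2.** Theorems 1 and 3 show that, for fixed $\kappa\ge3$, the worst-case order is $m\varepsilon^{-2/3}$ up to constant factors, with or without preservation of the structure. Statement 2 shows that error bounds based on the distance from the trajectories to a trial subspace cannot yield a polynomial order on this class. □

## 6 Other classes of port Hamiltonian systems

### 6.1 Nonsmooth and infinite-dimensional systems

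The constant $\kappa$ is infinite for ideal diodes, dry friction and partial differential equations. It can be removed from the bound if the input has a limited rate of change.

Let $A$ be a maximal monotone, possibly multivalued, operator on a real Hilbert space, with $0\in A(0)$. Let $B^*B=I_m$, and consider
$$\dot x\in-\mu x-A(x)+Bu,\qquad y=B^*x,\qquad x(0)=0.\tag{14}$$
Let $\mu\in\{\frac12,1\}$, and let $u$ be bounded by 1 and $\Omega$-Lipschitz, with $\Omega\ge1$. By [21, Chapter III], (14) has a unique Lipschitz solution. It satisfies (4) with $a=\mu$, together with $|x|\le2$ and $|\dot x|\le2\Omega$. The selection of $A(x)$ along the solution is therefore bounded by $4\Omega$.

**Theorem 4.** Let $\mu=1$ and $\varepsilon\in(0,\frac12)$. There is a model of the form (14), with $\mu=\frac12$ and of order $r\le Cm(\Omega/\varepsilon)^3$, such that $|y(t)-\psi(t)|\le\varepsilon$ for all $t\ge0$ and all $\Omega$-Lipschitz inputs with $|u|\le1$ and $u(0)=0$.

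*Proof.* It suffices to obtain an error $C\varepsilon$.

*Step 1: finitely many inputs.* Extend the inputs by zero to negative times, and put $T=2\log(1/\varepsilon)$. Lemma A.1 gives at most $\exp(Cm\Omega/\varepsilon)$ inputs $u_j$ on $[0,T]$, each $\Omega$-Lipschitz and bounded by 1, with the following property. For every admissible $u$ and every $t$, some $u_j$ satisfies
$$|u(t-T+s)-u_j(s)|\le\varepsilon e^{(T-s)/4},\qquad0\le s\le T.$$
By (4), the output at time $t$ is within $6\varepsilon$ of the output at time $T$ under $u_j$. This holds for every system (14) with $\mu\ge\frac12$. It is therefore enough to compare the outputs at time $T$ under the inputs $u_j$.

*Step 2: finitely many data.* Divide $[0,T]$ into $\lceil T\Omega^2/\varepsilon^2\rceil$ steps of length $\tau\le\varepsilon^2/\Omega^2$. For each $u_j$ consider the implicit Euler scheme
$$\frac{x_k-x_{k-1}}\tau+x_k+a_k=Bu_j(k\tau),\qquad a_k\in A(x_k),\qquad x_0=a_0=0.\tag{15}$$
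Monotonicity gives $(1+\tau)|x_k|\le|x_{k-1}|+\tau$ and, for $k\ge2$,
$$(1+\tau)|x_k-x_{k-1}|\le|x_{k-1}-x_{k-2}|+\tau^2\Omega.$$
Hence $|x_k|\le1$, $|x_k-x_{k-1}|\le\tau\Omega$ and $|a_k|\le3\Omega$. Over all $j$, there are at most $\exp(Cm\Omega/\varepsilon)$ pairs $(x_k,a_k)$.

*Step 3: the model.* Let $\Theta$ consist of the normalized nonzero differences $\Delta x$ and $\Delta a$ of these pairs. Apply Lemma 1 to $\Theta^\pm$, with $\delta=\varepsilon/(6\Omega)$, in the span of the data and the range of $B$. This gives $r\le Cm(\Omega/\varepsilon)^3$. By (6) and monotonicity,
$$\langle\Phi\Delta x,\Phi\Delta a\rangle\ge-6\varepsilon|\Delta x|\ge-\tfrac12|\Phi\Delta x|^2-72\varepsilon^2.$$
Put $z_k=\Phi x_k$ and $b_k=\Phi a_k+\frac12z_k$. Then
$$|\Delta(z-b)|^2\le|\Delta(z+b)|^2+288\varepsilon^2.$$
Apply Lemma 2 to the pairs $(z_k+b_k,z_k-b_k)$, with $\lambda=1$. Take $\rho=0$ for the pair at the origin and $\rho=17\varepsilon$ for the others. By Minty's theorem, the relation
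$$\widehat A=\big\{\big(\tfrac12(s+\widehat N(s)),\tfrac12(s-\widehat N(s))\big):s\in\mathbb R^r\big\}$$
is maximal monotone. It contains $(0,0)$. By Lemma 2, every $(\xi,\hat a)\in\widehat A$ satisfies
$$\langle\xi-z_k,\hat a-b_k\rangle\ge-73\varepsilon^2.\tag{16}$$
The model is (14), with $\mu=\frac12$, the operator $\widehat A$ and $\widehat B=\Phi B$.

*Step 4: the error.* Applying $\Phi$ to (15) gives
$$\frac{z_k-z_{k-1}}\tau+\frac12z_k+b_k=\widehat Bu_j(k\tau),$$
with $|z_k-z_{k-1}|\le2\tau\Omega$ and $|b_k|\le7\Omega$. Let $\bar z$ be the piecewise linear interpolant of the $z_k$. Let $\xi$ be the model state under $u_j$, with selection $\hat a$, and put $e=\xi-\bar z$. On the $k$th step,
$$\dot e=-\tfrac12(\xi-z_k)-(\hat a-b_k)+\widehat B\big(u_j-u_j(k\tau)\big),\qquad|\bar z-z_k|\le2\tau\Omega.$$
By (16),
$$\langle e,\dot e\rangle\le-\tfrac12|e|^2+C\tau\Omega|e|+73\varepsilon^2+C\tau\Omega^2\le-\tfrac14|e|^2+C\varepsilon^2.$$
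Hence $|e(T)|\le C\varepsilon$. The same computation, with monotonicity of $A$ in place of (16), shows that $x(T)$ is within $C\varepsilon$ of the last iterate in (15). Since $\widehat B^*z_k=B^*x_k$, we obtain $|y(T)-\psi(T)|\le C\varepsilon$. ∎

### 6.2 Non-quadratic Hamiltonians

We now consider the form used in [8], with constant matrices $J=-J^*$ and $R=R^*$:
$$\dot x=(J-R)\nabla H(x)+Bu,\qquad y=B^*\nabla H(x),\qquad x(0)=0.\tag{17}$$
Such systems need not be incrementally stable, so we work on a finite horizon $[0,T]$. In this subsection $C$ depends on $\kappa$ and $T$.

**Theorem 5.** Let $\kappa\ge2$, $B^*B=I_m$ and $R-J\in\mathcal M(1,\kappa)$. Let $H$ be 1-strongly convex, with a $\kappa$-Lipschitz gradient and its minimum at $0$. For each $\varepsilon\in(0,\frac12)$ there is a model of the form (17), of order
$$r\le Cm\,\varepsilon^{-8/3}\log(1/\varepsilon),$$
such that $|y(t)-\psi(t)|\le\varepsilon$ for all $u\in\mathcal U$ and $t\in[0,T]$. The matrices $\widehat J$ and $\widehat R$ are constant, with $\widehat R-\widehat J\in\mathcal M(\frac12,\kappa+\frac12)$. The Hamiltonian $\widehat H$ is $\frac12$-strongly convex, with a $17\kappa^2$-Lipschitz gradient and its minimum at $0$.

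*Proof.* Again it suffices to obtain an error $C\varepsilon$.

*Step 1: the sets.* Let $K$ be the set of states reachable by time $T$. Delaying the input shows that each of them is reachable exactly at time $T$. The function $e^{-(\kappa^2+1)(t+T)}x(t+T)$, extended by zero to $t<-T$, solves an equation as in Proposition 1, with $2\kappa^2+1$ in place of $\kappa$. Hence $K$ lies in a ball of radius $C$, and $\log\mathcal N(K,s)\le Cms^{-2/3}$.

Put $H_0=H-\frac14|x|^2$ and $\gamma=\nabla H_0$. Let $\Theta$ consist of

- the unit sphere in the range of $B$;
- the sets $\nabla H(K)$ and $\gamma(K)$, divided by a constant $C$ so that they lie in the unit ball;
- the quotients $\Delta x/\max\{|\Delta x|,\varepsilon\}$ and $\kappa^{-1}\Delta\gamma/\max\{|\Delta x|,\varepsilon\}$ formed from points of $K$.

By Lemma A.2, $\mathcal D(\Theta^\pm)^2\le Cm\varepsilon^{-2/3}$.

*Step 2: the interconnection and dissipation matrices.* We use the classical embedding of a contraction into a shift [22]. Write $R-J=cI-\frac\kappa2U$, with $c=\frac{\kappa+1}2$ and $\|U\|\le1-1/\kappa$. Put $E=(I-U^*U)^{1/2}$ and $\ell=\lceil\kappa\log(1/\varepsilon)\rceil$. Then $\|U^\ell\|\le\varepsilon$ and
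$$\sum_{j<\ell}|EU^jx|^2=|x|^2-|U^\ell x|^2.$$
Apply (5) to each set $(1-1/\kappa)^{-j}EU^j\Theta^\pm$ and sum the resulting geometric series. This gives a matrix $G$ with at most $Cm\varepsilon^{-8/3}$ rows such that
$$\sum_{j=0}^{\ell}\ \sup_{\theta\in\Theta^\pm}\big||GEU^j\theta|-|EU^j\theta|\big|\le\varepsilon.$$
Define $\Phi x=(GEU^jx)_{j=0}^{\ell-1}$, and let $Z(z_0,\dots,z_{\ell-1})=(z_1,\dots,z_{\ell-1},0)$. For $\theta\in\Theta^\pm$ we obtain
$$\big||\Phi\theta|-|\theta|\big|\le2\varepsilon,\qquad|\Phi U\theta-Z\Phi\theta|=|GEU^\ell\theta|\le2\varepsilon.\tag{18}$$
Set $\widehat B=\Phi B$, and let $\widehat R$ and $-\widehat J$ be the symmetric and skew parts of $cI-\frac\kappa2Z$. Then $\|\widehat B\|\le2$ and $\widehat R-\widehat J\in\mathcal M(\frac12,\kappa+\frac12)$.

*Step 3: the Hamiltonian.* We adapt the smooth convex interpolation formula of [23]. With $\beta=16\kappa^2$, define
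$$\Psi(g)=\sup_{x'\in K}\Big\{\langle\Phi x',g\rangle-H_0(x')+\frac{|g-\Phi\gamma(x')|^2}{2\beta}\Big\}.$$
This function is finite and $1/\beta$-strongly convex. Its convex conjugate $F$ therefore has a $\beta$-Lipschitz gradient, and $\nabla F(z)$ minimizes $\Psi(g)-\langle z,g\rangle$.

Fix $x\in K$. Taking $x'=x$ gives, for all $g$,
$$\Psi(g)-\langle\Phi x,g\rangle\ge-H_0(x)+\frac{|g-\Phi\gamma(x)|^2}{2\beta}.$$
Now take $g=\Phi\gamma(x)$ and write $s=|x'-x|$. Strong convexity gives $H_0(x')-H_0(x)-\langle\gamma(x),x'-x\rangle\ge s^2/4$. Together with (6) and (18), this yields
$$\Psi(g)-\langle\Phi x,g\rangle+H_0(x)\le\sup_{s\ge0}\Big\{-\frac{s^2}4+C\varepsilon(s+\varepsilon)+\frac{s^2+\varepsilon^2}8\Big\}\le C\varepsilon^2.$$
The two inequalities imply $|\nabla F(\Phi x)-\Phi\gamma(x)|\le C\varepsilon$. In particular, $|\nabla F(0)|\le C\varepsilon$. The function
$$\widehat H(z)=\tfrac14|z|^2+F(z)-F(0)-\langle\nabla F(0),z\rangle$$
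therefore has the stated properties, and
$$|\nabla\widehat H(\Phi x)-\Phi\nabla H(x)|\le C\varepsilon,\qquad x\in K.\tag{19}$$

*Step 4: the error.* The error $e=\xi-\Phi x$ satisfies $e(0)=0$ and
$$\dot e=(\widehat J-\widehat R)\big(\nabla\widehat H(\xi)-\Phi\nabla H(x)\big)+\tfrac\kappa2(Z\Phi-\Phi U)\nabla H(x).$$
By (18) and (19), $|\dot e|\le C|e|+C\varepsilon$. Gronwall's inequality gives $|e|\le C\varepsilon$ on $[0,T]$. Finally,
$$\psi-y=\widehat B^*\big(\nabla\widehat H(\xi)-\Phi\nabla H(x)\big)+(\widehat B^*\Phi-B^*)\nabla H(x).$$
The first term is bounded by $C\varepsilon$ by (19), and the second by (6). ∎

## 7 Illustrative examples

### 7.1 Nonlinear RLC networks

Consider a network of unit capacitors and inductors with interconnection matrix $J=-J^*$, where $\|J\|\le2$. Ladders of any length are examples. Give each storage element a nonlinear loss that vanishes at zero and has slope in $[1,2]$, and collect these losses in a map $\varrho$. Then $M(x)=\varrho(x)-Jx$ and
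$$|\Delta M-6\Delta x|\le\Big(\sqrt{(9/2)^2+4}+\tfrac12\Big)|\Delta x|\le\tfrac{11}2|\Delta x|.$$
Thus $M\in\mathcal M(\frac12,\frac{23}2)$. By Theorem 1, $O(m\varepsilon^{-2/3})$ states suffice, uniformly in the size and topology of the network. Theorem 4 allows ideal diodes across the capacitors. Theorem 5 allows nonlinear capacitors and inductors with linear losses.

### 7.2 Comparison with the linear case

Let $N$ be linear, and project (2) orthogonally onto the span of the columns of $B,NB,\dots,N^{\ell-1}B$. This is a Markov parameter matching model, as in [1]. The impulse response of (2) is
$$e^{-ct}\sum_{j\ge0}\frac{(td)^j}{j!}B^*N^jB.$$
Its $j$th term has $L^1$ norm at most $d^j/c^{j+1}$. The same holds for the model, and the first $\ell$ terms agree. The output error is therefore at most $2(d/c)^\ell$, so $O(\kappa m\log(2/\varepsilon))$ states suffice. The power law in Theorem 3 is thus caused by the nonlinearity.

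## 8 Conclusions

For strongly monotone Lipschitz port Hamiltonian systems, the worst-case number of states needed for a uniform output error $\varepsilon$ is of order $m\varepsilon^{-2/3}$, independently of the original dimension (Theorems 1 and 3). Preserving the structure costs at most a factor depending on $\kappa$. For smooth systems, the same model can match a nonlinear moment exactly (Theorem 2). Polynomial, dimension-free bounds also hold for maximal monotone systems with Lipschitz inputs (Theorem 4) and, on finite horizons, for convex Hamiltonians (Theorem 5).

We do not know whether the exponents in Theorems 4 and 5 are optimal, and the dependence on $\kappa$ has not been optimized. The reduced vector field is built from the reachable set, and it remains to identify subclasses for which it can be evaluated cheaply.

## A Covering estimates for Sections 3, 4 and 6

The first lemma is a weighted form of a classical estimate [24].

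**Lemma A.1.** Let $\Omega\ge1$ and $h>0$. The $\Omega$-Lipschitz functions from $(-\infty,0]$ to the unit ball of $\mathbb R^m$ split into at most $\exp(Cm\Omega/h)$ classes, within each of which $|\Delta v(\tau)|\le he^{|\tau|/4}$ for all $\tau$.

*Proof.* Consider the interval $[-j-1,-j]$ and put $\eta=he^{j/4}$. If $\eta\ge2$, no splitting is needed. Otherwise, sample $v$ at $O(\Omega/\eta)$ points, at spacing at most $\eta/(4\Omega)$. Round each sample to a maximal $\eta/4$-separated subset of the ball.

The first rounded sample has at most $(C/\eta)^m$ possible values. Each later one is within $3\eta/4$ of its predecessor, so it has at most $C^m$ possible values. Functions with the same rounded samples differ by at most $\eta$ on the interval. The logarithm of the number of classes is at most $Cm\Omega/\eta$. Summing over $j$ proves the claim. ∎

**Lemma A.2.** Suppose that $\log\mathcal N(K,s)\le As^{-2/3}$ for all $s>0$, with $A\ge1$. Let $F$ be nonexpansive on $K$ and let $\varepsilon\in(0,1)$. Then the set
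$$\Theta=\Big\{\frac{F(x)-F(x')}{\max\{|x-x'|,\varepsilon\}}:x,x'\in K\Big\}$$
satisfies $\mathcal D(\Theta)^2\le CA\varepsilon^{-2/3}$.

*Proof.* If $x$ and $x'$ each move by at most $h$, the numerator and the denominator change by at most $2h$. The quotient has norm at most one, so it changes by at most $4h/\varepsilon$. Hence $\mathcal N(\Theta,s)\le\mathcal N(K,s\varepsilon/8)^2$. The claim follows because $s^{-1/3}$ is integrable at zero. ∎
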